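\documentclass[aps,prb,twocolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{Many-Body Resonances and Cotunneling in a Quantum Hall Dot\\ to All Orders in Backscattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low lying resonances of a quantum Hall dot with a large charging energy, and the tunneling spectrum which they produce, to all orders in the backscattering at the point contact joining the dot to a lead. For small level spacing, the edge obeys a quantum Burgers equation whose viscosity and nonlinearity are fixed by the differential capacitance $C$. We solve this equation at zero temperature. The resonances are Jack polynomials with a complex parameter, and their energies and widths follow in closed form. The cotunneling plateaus have universal ratios, the width of the first step is proportional to $C^2$, and the shape of every step depends on the contact only through the dimensionless number $\kappa=(e/\pi)\,d(1/C)/dV_G$. All resonances in a multiplet have the same energy when $|\kappa|<1$, and they split when $|\kappa|>1$. We find every value of $\kappa$ at which resonant states coalesce.
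\end{abstract}

\maketitle

\section{Introduction}

A small conductor with a large charging energy $U$ passes current at low bias only through virtual changes of its charge. This process, cotunneling, may leave the conductor in its ground state or excite it \cite{averin}. If the excitations are discrete, each produces a step in the differential conductance \cite{glattli}. The steps therefore measure the energies and lifetimes of many-body states.

Opening one of the contacts removes the quantization of the charge \cite{flensberg,matveev95}, but it does not remove the blockade of tunneling \cite{furusaki,yk}. Yi and Kane \cite{yk} showed this for a quantum Hall dot with level spacing $\Delta\ll U$, joined to one lead by a point contact with transmission $T_R$ and to another by a tunnel junction. At $T_R=1$ they found that the conductance is reduced by a factor of order $(\Delta/U)^2$ and that the steps stay sharp. They obtained the linear conductance to first order in the backscattering amplitude $v$. They also computed a decay rate for $T_R\ll1$, and argued that it holds at $T_R=1$ up to a numerical factor.

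Later work went in two directions. One concerns nearly open contacts. Aleiner and Glazman treated chaotic dots \cite{ag}. For the quantum Hall dot, Mora and Le Hur found the admittance at $T_R=1$ at all frequencies \cite{mlh}, and Litinski, Brouwer and Filippone found its poles and the nonlinear response to first order in $v$ \cite{lbf}. The other direction uses the fact that a single channel contact is a local Fermi liquid \cite{matveev91,ag}. This gives results for all $T_R$, notably the universal charge relaxation resistance \cite{mlh,hamamoto,fm}. Those results apply either below the first excitation energy of the dot or when its levels are unresolved.

This leaves open what the excited states are at intermediate transmission, and the two limits suggest different answers. At $T_R=1$ they are independent plasmons, while at $T_R\ll1$ one expects particle-hole pairs. Near the energy $n\Delta$ there is one state for every partition of $n$, and their splittings and widths are of the same order in $\Delta/U$. The golden rule cannot be applied to them one at a time.

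In this paper we solve this problem for small $\Delta$, to all orders in $v$. Each resonance is labeled by a Young diagram $\lambda$, and its complex energy is
\be
E_\lambda=\sum_{(j,k)\in\lambda}\left[\Delta_*+\gamma\sqrt{\kappa^2-1}\,(k-j)-i\gamma(j+k-1)\right].
\label{main}
\ee
The sum is over the boxes of $\lambda$, with row $j$ and column $k$, and $\Delta_*$ is a renormalized level spacing. The other two parameters are given by the static differential capacitance $C$ and its average $C_0$ over the gate voltage $V_G$,
\be
\gamma=\frac{\pi\Delta^3}{U^2}\left(\frac{C}{C_0}\right)^2,
\qquad
\kappa=\frac{e}{\pi}\frac{d}{dV_G}\frac1C .
\label{params}
\ee
We also find the weight of each resonance in the tunneling spectrum. Thus $C(V_G)$ determines the low bias $I$-$V$ characteristic, including the shape of every step, up to one overall factor. The number $\kappa$ does not involve the lever arm of the gate. The change from plasmons to particle-hole pairs takes place through a sequence of exceptional points, at which resonant states coalesce. The last of these is at $|\kappa|=1$.

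Several ingredients come from earlier work. The relation between dissipation and capacitance is that of Refs.~\cite{mlh,fm}. Higher Fermi liquid coefficients were related to derivatives of susceptibilities for the Anderson model in Ref.~\cite{mmdz}. The connection between Jack polynomials and a chiral boson with a cubic interaction is known from the Calogero--Sutherland model and the quantum Benjamin--Ono equation \cite{awata,aw}. There the quadratic term is a real dispersion, whereas here it is the loss of energy to the lead. The Calogero--Sutherland model has been continued to complex coupling as a model of dissipative Luttinger liquids \cite{yamamoto}, and multiplets of boson states mixed by an impurity have been observed in superconducting circuits \cite{mehta}. Our contribution is to reduce the Coulomb blockade problem to a solvable model of this kind, with coefficients fixed by thermodynamics, and to obtain its spectrum and line shapes.

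Section~\ref{sec:model} sets up the model. In Sec.~\ref{sec:contact} we derive the low energy behavior of the contact and state the range of validity of the theory. We obtain the resonances in Sec.~\ref{sec:res} and the conductance in Sec.~\ref{sec:cond}, and conclude in Sec.~\ref{sec:conc}. The appendix lists the properties of Jack polynomials that we need and locates the exceptional points.

\section{Edge State Model}
\label{sec:model}

We use the single channel, constant interaction model of Ref.~\cite{yk}, with $\hbar=k_B=1$. A chiral edge arrives from the lead, enters the dot at $x=-L$, and leaves through the same point contact at $x=L$. Its density obeys $[n(x),n(x')]=-(i/2\pi)\delta'(x-x')$, and
\be
H=\pi v_F\!\int\! dx\,n^2+\frac U2N^2-\mu N+v\cos2\pi N .
\ee
Here $N=\int_{-L}^{L}n\,dx$ and $\mu=-e\eta V_G$, where $\eta$ is the lever arm. A short time cutoff is understood. The time of flight around the dot is $t_0=2L/v_F$, and $\Delta=2\pi/t_0$. The capacitance is $C=\eta e^2\,d\bar N/d\mu$, where $\bar N=\langle N\rangle$, and $C_0=\eta e^2/(U+\Delta)$.

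It is convenient to work with the two fields which arrive at the contact, from the lead and from the dot,
\be
w=2\pi v_F\,n(-L-0),\qquad u=2\pi v_F\,n(L-0),
\ee
and with their difference $b=w-u$. The equation of motion is the continuity equation for a current which equals $v_Fn$ outside the dot and $v_Fn+f/2\pi$ inside, where $f=UN-\mu-2\pi v\sin2\pi N$. The fields leaving the contact are therefore $w-f$, into the dot, and $u+f$, into the lead. This gives the exact operator equations
\begin{align}
2\pi\dot N&=b+\mu-UN+2\pi v\sin2\pi N,\label{contact}\\
u(t+t_0)&=u(t)+2\pi\dot N(t).\label{delay}
\end{align}
The second is the time derivative of the identity
\be
2\pi N(t)=\int_t^{t+t_0}u(t')\,dt' .\label{constraint}
\ee
For $|t-t'|<t_0$, the incoming fields at times $t$ and $t'$ are densities at different points at one instant. In this range $u$ commutes with $w$, and
\be
[u(t),u(t')]=[w(t),w(t')]=2\pi i\,\delta'(t-t').\label{comm}
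\ee

The tunnel junction is at a point $x_0$, a time of flight $t_x=(L-x_0)/v_F$ from the contact. We write $\theta=t_x\Delta$ and keep $0<\theta<2\pi$ fixed. The geometry of Ref.~\cite{yk} is $\theta=\pi$. The electron operator is $\psi^\dagger\propto e^{i\Phi}$, where $\Phi/2\pi$ counts the electrons that have passed $x_0$. If $\dot\Phi_w=w$ and $\dot\Phi_u=u$, charge conservation gives $\Phi=\Phi_w-2\pi N+\int_t^{t+t_x}u\,dt'$. Up to a phase, therefore,
\be
\psi^\dagger(t)=\psi_u^\dagger(t+t_x)\,e^{i\Theta(t)},\quad
\Theta=\Phi_w-\Phi_u-2\pi N,
\label{psi}
\ee
where $\psi_{u,w}^\dagger\propto e^{i\Phi_{u,w}}$. The operator $e^{i\Theta}$ belongs to the contact alone.

We normalize electron operators so that their correlator on a free edge is $1/(it+0)$. To lowest order in the tunneling, at $T=0$ and $V>0$,
\be
\frac{dI}{dV}=G_L\int\frac{dt}{2\pi}\,e^{ieVt}\langle\psi(t)\psi^\dagger(0)\rangle,
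\label{golden}
\ee
where $G_L$ is the conductance of the junction for $U=v=0$.

\section{Point Contact with Arbitrary Backscattering}
\label{sec:contact}

In this section we express $N$ and $e^{i\Theta}$ in terms of $b$. We first take $t_0=\infty$, so that $b$ is a free field. This is the model of Ref.~\cite{matveev95}. We denote its ground state charge by ${\cal N}(\mu)$, and define
\be
\chi=d{\cal N}/d\mu,\qquad \chi'=d^2{\cal N}/d\mu^2 .
\ee

At $v=0$, Eq.~(\ref{contact}) has the solution
\be
N^{(0)}(t)=\int_0^\infty\frac{ds}{2\pi}\,e^{-s/\tau_0}\,[\mu+b(t-s)],
\label{N0}
\ee
with $\tau_0=2\pi/U$. From (\ref{comm}) we then have, for $t>t'$,
\begin{align}
[N^{(0)}(t),N^{(0)}(t')]&=-\frac{i}{2\pi}e^{-(t-t')/\tau_0},\nonumber\\
[\Theta^{(0)}(t),N^{(0)}(t')]&=i\,e^{-(t-t')/\tau_0}.
\label{shortcomm}
\end{align}
Correlation functions decay as powers of time, but these commutators decay exponentially.

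This property controls the whole perturbation series. For $X=N$ or $e^{i\Theta}$, the term of order $v^k$ in $X(t)$ is the integral over $t>t_1>\dots>t_k$ of
\be
i^k\,[H_v(t_k),\dots[H_v(t_1),X^{(0)}(t)]\dots],
\label{nested}
\ee
where $H_v=v\cos2\pi N^{(0)}$. For linear fields $Y$ and $Z$ we have $[e^{iY},e^{iZ}]=-2\sinh(\frac12[Y,Z])\,e^{i(Y+Z)}$. Hence (\ref{nested}) is a sum of operators
\be
\exp\Big[i\sigma\Theta^{(0)}(t)+2\pi i\sum_{j}\pm N^{(0)}(t_j)\Big],
\label{exps}
\ee
with $\sigma=0$ for $N$ and $\sigma=1$ for $e^{i\Theta}$. By (\ref{shortcomm}), the $j$th commutator supplies a factor no larger than $2\pi j\,e^{-s_j/\tau_0}$, where $s_j$ is the interval between $t_j$ and the next later time. The coefficient of (\ref{exps}) is thus bounded by a constant times $e^{-(t-t_k)/\tau_0}$.

We now normal order (\ref{exps}). This gives a bounded numerical factor and, for $\sigma=1$, the operator $\psi_w^\dagger\psi_u$. What remains in the exponent is a linear functional of $b$ with an exponentially decaying kernel, which we expand in powers. In this way
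\be
N(t)=\sum_{k\ge0}\frac1{k!}\int_0^\infty\! d^ks\;K_k(s)\,\no{b(t-s_1)\cdots b(t-s_k)},
\label{volterra}
\ee
and $e^{i\Theta}$ has a similar expansion with the extra factor $\psi_w^\dagger\psi_u$. At every order in $v$ the kernels decay exponentially. Their Fourier transforms are therefore analytic at zero frequency, and we may expand in time derivatives. Between states of energy at most $\varepsilon$, each factor of $b$ and each derivative costs a power of $\varepsilon\tau_0$.

Two exact arguments fix the coefficients that we need. First, (\ref{N0}) contains $b$ and $\mu$ only through their sum, so a constant shift of $b$ is a shift of $\mu$. At zero frequency this gives $K_k=d^k{\cal N}/d\mu^k$.

Second, the difference of the outgoing fields is $b-4\pi\dot N$, and it has the same commutator as $b$. In the vacuum expectation value of this commutator, the terms with $k\ge2$ contribute at relative order $\omega^{2k}$. Hence
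\be
|1+4\pi i\omega K_1(\omega)|^2=1+O(\omega^4).
\ee
Since $K_1(s)$ is real, it follows that $K_1(\omega)=\chi+2\pi i\chi^2\omega+O(\omega^2)$. This is the Korringa--Shiba relation of Refs.~\cite{mlh,fm}. We conclude that
\begin{align}
N&={\cal N}+\chi b-2\pi\chi^2\dot b+\tfrac12\chi'\no{b^2}+O(\varepsilon^3\tau_0^3),\label{Nexp}\\
e^{i\Theta}&=A\,\psi_w^\dagger\psi_u\,[1+O(\varepsilon\tau_0)].\label{Fexp}
\end{align}
The amplitude $A$ depends on $v$ and $\mu$. At $v=0$,
\be
\langle e^{-i\Theta(t)}e^{i\Theta(0)}\rangle
=\exp\left[-2\!\int_0^\infty\!\frac{d\omega}{\omega}\,\frac{1-e^{-i\omega t}}{1+\omega^2\tau_0^2}\right],
\ee
whose long time limit gives $|A|=\tau_0e^{-\bf C}$, with ${\bf C}$ Euler's constant.

Equations (\ref{Nexp}) and (\ref{Fexp}) are operator relations, derived from (\ref{contact}) and (\ref{comm}) alone. In a finite dot, (\ref{comm}) fails only at time differences greater than $t_0$, where the kernels are exponentially small in $t_0/\tau_0=U/\Delta$. Both relations therefore hold in the finite dot, with $\varepsilon=\max(\Delta,eV,T)$. By (\ref{constraint}), $u$ now has the mean value $\Delta\bar N$. We subtract this from $u$ and evaluate all coefficients at $\mu-\Delta\bar N$. The relation $\bar N={\cal N}(\mu-\Delta\bar N)$ then gives
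\be
C=\frac{\eta e^2\chi}{1+\chi\Delta}.\label{cap}
\ee

This derivation holds at every order in $v$, but we have not proved that the series converges. To use (\ref{Nexp}) and (\ref{Fexp}) at any $T_R$, we must assume that the contact keeps a finite memory time, which then replaces $\tau_0$. This is the usual local Fermi liquid description of a single channel contact, for which there is analytical and numerical evidence over the whole range of transmission \cite{matveev91,mlh,hamamoto,fm}. We shall check our results independently at $T_R\ll1$. All limits below are $\varepsilon\tau_0\to0$ at fixed transmission and gate voltage.

\section{Resonances of the Dot}
\label{sec:res}

We now close the loop by inserting (\ref{Nexp}) into (\ref{delay}). This gives
\begin{align}
u(t+t_0)={}&u-2\pi\chi\dot u+4\pi^2\chi^2\ddot u\nonumber\\
&+\pi\chi'\partial_t\no{u^2}+2\pi\chi\dot w .
\end{align}
The second term is a time delay, which we remove by applying $e^{2\pi\chi\partial_t}$ to both sides. With $t_*=t_0+2\pi\chi$,
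\be
u(t+t_*)-u(t)=2\pi^2\chi^2\ddot u+\pi\chi'\partial_t\no{u^2}+2\pi\chi\dot w .
\label{burgers}
\ee
This is a Burgers equation, in which the number of round trips serves as the time.

The first two terms on the right change $u$ by a fraction $(\varepsilon\tau_0)^2$ per trip. The last is a noise of relative amplitude $\varepsilon\tau_0$, so its effect on correlations is of the same order. We have dropped terms of relative order $(\varepsilon\tau_0)^3$, and couplings to $w$ whose amplitudes are smaller by $\varepsilon\tau_0$ than the one retained. Both change the evolution per trip only at order $(\varepsilon\tau_0)^3$.

Since $u$ is nearly periodic, we write
\be
u=\Delta_*\sum_{n\ne0}a_n(t)e^{-in\Delta_*t},\quad
\Delta_*=\frac{2\pi}{t_*}=\frac{\Delta}{1+\chi\Delta}.
\label{modes}
\ee
The $a_n$ vary slowly, and (\ref{comm}) gives $[a_n,a_m]=n\delta_{n+m,0}$ at leading order. The $n=0$ component is fixed by (\ref{constraint}) to be of order $\Delta\chi'\varepsilon^2$, which is negligible in (\ref{burgers}). For $n>0$, the part of (\ref{burgers}) near the frequency $n\Delta_*$ is
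\be
\dot a_n=-\gamma n^2a_n-\frac{ign}{2}\sum_{k\ne0,n}\no{a_ka_{n-k}}+\zeta_n ,
\label{langevin}
\ee
where
\be
\gamma=\pi\chi^2\Delta_*^3,\qquad g=\chi'\Delta_*^3,\qquad\kappa\equiv g/\gamma .
\ee
By (\ref{cap}), these expressions reduce to (\ref{params}) at leading order. The noise is $\zeta_n=-i\chi n\Delta_*w_n$, where $w_n$ is the envelope of $w$ near $n\Delta_*$. It obeys $[\zeta_n(t),\zeta_n^\dagger(t')]=2\gamma n^3\delta(t-t')$, which is just what is needed to preserve the commutators of the $a_n$.

Equation (\ref{langevin}) is a standard quantum Langevin equation \cite{gc}. At $T=0$ the noise is in its vacuum state. The equation is then equivalent to a master equation with jump operators $\sqrt{2\gamma n}\,a_n$ and Hamiltonian $\Delta_*L_0+gW$, where $L_0=\sum_{k>0}a_{-k}a_k$ and
\be
W=\frac12\sum_{k,l>0}\left(a_{-k}a_{-l}a_{k+l}+a_{-k-l}a_ka_l\right).
\ee
Its stationary state is the vacuum $|0\rangle$. Two point functions are given by the evolution of operators $|\Psi\rangle\langle0|$, on which the jump terms vanish. They are therefore governed by
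\be
{\cal H}=\Delta_*L_0+gW-i\gamma\sum_{k>0}k\,a_{-k}a_k ,
\label{Heff}
\ee
and the resonances are the eigenvalues of ${\cal H}$. Since ${\cal H}$ commutes with $L_0$, they form multiplets with $L_0=n$.

The last two terms in (\ref{Heff}) do not commute. However, the damping of mode $k$ is proportional to $k^2$, and this is the dependence for which their sum is solvable. For $g\ne0$, let
\be
\Omega=\sqrt{g^2-\gamma^2},\quad\beta=\frac{\Omega-i\gamma}{g},\quad\alpha=\beta^2,
\ee
so that $g/\beta=\Omega+i\gamma$ and $g(\beta-1/\beta)=-2i\gamma$. We represent the modes on polynomials in variables $p_1,p_2,\dots$ by
\be
a_{-k}=p_k/\beta,\qquad a_k=\beta k\,\partial_k,\qquad\partial_k=\partial/\partial p_k .
\label{rep}
\ee
Substitution in (\ref{Heff}) gives
\be
{\cal H}=(\Delta_*-i\gamma)L_0+(\Omega+i\gamma)D(\alpha),
\label{HD}
\ee
where
\begin{align}
D(\alpha)={}&\frac12\sum_{k,l}\left[\alpha kl\,p_{k+l}\partial_k\partial_l+(k+l)p_kp_l\partial_{k+l}\right]\nonumber\\
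&+\frac{\alpha-1}{2}\sum_kk(k-1)p_k\partial_k .
\end{align}
This is the Laplace--Beltrami operator on symmetric functions \cite{stanley,macdonald}. Its eigenvectors are the Jack polynomials $J_\lambda$, with eigenvalues
\be
e_\lambda(\alpha)=\sum_{(j,k)\in\lambda}[\alpha(k-1)-(j-1)].
\label{elambda}
\ee
The operator is triangular in a basis independent of $\alpha$, so (\ref{elambda}) is its complete spectrum for every complex $\alpha$. Inserting it in (\ref{HD}), with $(\Omega+i\gamma)\alpha=\Omega-i\gamma$, we obtain Eq.~(\ref{main}). At fixed $n$, the corrections from the terms dropped in (\ref{burgers}) are of order $\Delta^4\tau_0^3$. Changing the sign of the square root only exchanges each diagram with its transpose.

There are two regimes. For $|\kappa|<1$ the square root is imaginary. Every state of the $n$th multiplet then has the energy $n\Delta_*$, in spite of the interaction between plasmons, which alters only the widths. For $|\kappa|>1$ the multiplet splits in proportion to $\sum(k-j)$. This is the pattern of free fermions with a curved band, because $W=\frac12\sum_s s^2\no{c_s^\dagger c_s}$ in terms of fermion levels with half integer index $s$. The half widths in this regime are integer multiples of $\gamma$, and the integers do not depend on $\kappa$.

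We prove in the appendix that ${\cal H}$ fails to be diagonalizable in the $n$th multiplet if and only if
\be
|\kappa|=\frac{2\sqrt{lm}}{l+m},\qquad l+m\le n,
\label{EP}
\ee
for some positive integers $l$ and $m$. In particular, $|\kappa|=1$ is an exceptional point of all multiplets with $n\ge2$.

These points can be reached with the gate. For a small reflection amplitude $r$, Matveev's result \cite{matveev95} is $C/C_0=1-2e^{\bf C}r\cos(2\pi\mu/U)$, with $\mu$ measured from the center of a valley. It gives $\kappa=4e^{\bf C}r\sin(2\pi\mu/U)$. More generally, $\kappa$ vanishes at the extrema of $C$, and a minimum and a maximum lie within half a period, $e/2C_0$, of each other. Integrating (\ref{params}) between them shows that $|\kappa|$ passes through 1 whenever
\be
\frac{C_0}{C_{\min}}-\frac{C_0}{C_{\max}}>\frac\pi2 .
\ee

We can test the solution at both ends of the range of transmission. At $T_R=1$ we have $\chi=1/U$ and $g=0$. Equation (\ref{main}) then describes independent plasmons of energy $k\Delta_*-i\pi k^2\Delta_*^3/U^2$. The exact poles \cite{lbf} solve $e^{i\omega t_0}=1-i\omega\tau_0$, and expanding in $\omega\tau_0$ gives the same values.

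At $T_R\ll1$, second order perturbation theory gives
\be
{\cal N}(\mu)=\frac{T_R}{4\pi^2}\ln\frac{U/2+\mu}{U/2-\mu}.
\ee
Filling a level of energy $\epsilon$ blocks virtual tunneling into it, with threshold $U/2-\mu+\epsilon$, and allows virtual tunneling out, with threshold $U/2+\mu-\epsilon$. The level is thereby shifted by $\Delta\,{\cal N}(\mu-\epsilon)$. For $\epsilon=s\Delta$, the terms linear and quadratic in $s$ reproduce $\Delta_*$ and $gW$. Moreover, $\chi=T_R/\pi^2U$ at $\mu=0$. Our jump operators then take a particle-hole pair of energy $n\Delta$ directly to the ground state at the rate
\be
2\gamma n=\frac{2}{\pi^3}\,n\Delta\left(\frac\Delta U\right)^2T_R^2 .
\ee
This is the golden rule rate of Ref.~\cite{yk}, including its coefficient. At $T_R=1$ the rate $2\gamma n$ exceeds the extrapolation of this formula by $\pi^4$, which is the factor left undetermined there.

\section{Tunneling Conductance}
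\label{sec:cond}

By (\ref{psi}) and (\ref{Fexp}), the electron operator at low energy is $\psi^\dagger=A\,O^\dagger\psi_w^\dagger$, where
\be
O^\dagger(t)=\psi_u^\dagger(t+t_x)\psi_u(t)
=\frac{\Delta}{2\sin(\theta/2)}\,\no{e^{i\int_t^{t+t_x}u}} .
\ee
Constant phases are omitted, and the last expression is normal ordered in the $a_n$.

The operator $O$ is a functional of the Gaussian field $w$. By Wick's theorem, placing it between $\psi_w(t)$ and $\psi_w^\dagger(0)$ shifts $w$ by a function whose Fourier transform has modulus $2\pi$. According to (\ref{langevin}), this displaces $a_n$ by an amount of order $\chi n\Delta\ll1$. The correlator in (\ref{golden}) therefore factorizes at leading order. For $t>0$,
\be
\langle\psi(t)\psi^\dagger(0)\rangle=\frac{|A|^2\Delta^2}{4\sin^2(\theta/2)}\,
\frac{\langle\Psi|e^{-i{\cal H}t}|\Psi\rangle}{it+0},
\ee
where, from (\ref{modes}),
\be
|\Psi\rangle=\exp\Big(\sum_{k>0}\frac{x_k}{k}a_{-k}\Big)|0\rangle,\qquad x_k=e^{ik\theta}-1 .
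\ee

In the representation (\ref{rep}), the Cauchy identity (\ref{cauchy}) reads $|\Psi\rangle=\sum_\lambda J_\lambda(p)J_\lambda(\beta x)/j_\lambda$, with $j_\lambda$ given by (\ref{norm}). The bra $\langle\Psi|$ evaluates a polynomial at $p_k=\beta x_k^*$. We thus find
\be
\frac{dI}{dV}=G\left[1+\sum_{n\ge1}\int_{-\infty}^{eV}dE\,\rho_n(E)\right],
\label{dIdV}
\ee
where $G=G_L|A|^2\Delta^2/[4\sin^2(\theta/2)]$ is the linear conductance and
\be
\rho_n(E)=-\frac1\pi\,{\rm Im}\sum_{|\lambda|=n}
\frac{J_\lambda(\beta x)J_\lambda(\beta x^*)}{j_\lambda\,(E-E_\lambda)} .
\label{rho}
\ee
At $\kappa=0$ and at the points (\ref{EP}), the sum is understood as a limit. The limit exists because the sum is a matrix element of $(E-{\cal H})^{-1}$. Equations (\ref{main}), (\ref{dIdV}) and (\ref{rho}) give the shape of every step.

The height of the $n$th step is the squared norm of the part of $|\Psi\rangle$ with $L_0=n$. Since
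\be
\langle\Psi|z^{L_0}|\Psi\rangle=\frac{(1-ze^{i\theta})(1-ze^{-i\theta})}{(1-z)^2},
\ee
it is $\int\rho_n\,dE=4n\sin^2(\theta/2)$. For $\theta=\pi$ the plateaus are thus in the ratio $1:5:13:25:\cdots$, whatever the transmission and gate voltage.

The first line, $\rho_1$, is a Lorentzian of half width $\gamma$. The ratio $\gamma/C^2$ should therefore stay constant as the gate is swept or the contact is pinched off. The second line is the first to show the interaction. In the basis $a_{-1}^2|0\rangle/\sqrt2$, $a_{-2}|0\rangle/\sqrt2$,
\be
{\cal H}-2\Delta_*=\gamma\begin{pmatrix}-2i&\kappa\\ \kappa&-4i\end{pmatrix},
\label{two}
\ee
with eigenvalues $\gamma(-3i\pm\sqrt{\kappa^2-1})$, in agreement with (\ref{main}). For $\theta=\pi$ only the first basis state is excited. With $y=(E-2\Delta_*)/\gamma$,
\be
\rho_2=\frac{16}{\pi\gamma}\,\frac{y^2+16+2\kappa^2}{(y^2-8-\kappa^2)^2+36y^2}.
\ee
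The line shape is smooth at $|\kappa|=1$, where its poles merge. It develops two separate maxima when $\kappa^2>32/5$.

The resonances can also be seen without the tunnel junction. Near $\omega=n\Delta_*$ the resonant part of $N$ is $-\chi u$, and the Kubo formula gives the admittance between the lead and the dot,
\be
Y(\omega)=\frac{e^2}{h}\,2i\gamma n\,\langle0|a_n(\omega-{\cal H})^{-1}a_{-n}|0\rangle .
\ee
From (\ref{two}) we obtain
\be
Y(2\Delta_*)=\frac{e^2}{h}\,\frac{16}{8+\kappa^2},
\ee
which relates a resonant response to the static capacitance with no free parameter. At $\kappa=0$ it agrees with the exact admittance of the open dot \cite{mlh}.

Finally, we consider temperatures large compared with the line widths, but with any ratio $T/\Delta$. The $a_n$ may then be treated as free thermal bosons. Let $q=e^{-\Delta/T}$, $\varphi=t\Delta_*$ and
\be
S(\varphi)=2\sin\frac\varphi2\prod_{k\ge1}\frac{(1-q^ke^{i\varphi})(1-q^ke^{-i\varphi})}{(1-q^k)^2}.
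\ee
The Gaussian average gives
\be
\frac{\langle O(t)O^\dagger(0)\rangle}{\Delta^2}
=\frac{S(\varphi+\theta)S(\varphi-\theta)}{S(\varphi)^2S(\theta)^2}
=\wp(\theta)-\wp(\varphi).
\ee
The last step is the addition formula for the Weierstrass function with periods $2\pi$ and $i\Delta/T$. The Fourier series of this expression is $\sum_nd_ne^{-in\varphi}$, with $d_n=n/(1-q^n)$ for $n\neq0$ and
\be
d_0=\frac1{4\sin^2(\theta/2)}-2\sum_{n\ge1}\frac{nq^n\cos n\theta}{1-q^n}.
\ee
The correlator $\langle O^\dagger(t)O(0)\rangle$ is the same. The two leads supply the phase space factor $B(E)=E/(1-e^{-E/T})$, so that
\begin{align}
I=\frac{G_L|A|^2\Delta^2}{e}\sum_{n=-\infty}^\infty d_n\big[&B(eV-n\Delta_*)\nonumber\\
&-B(-eV-n\Delta_*)\big].
\label{finiteT}
\end{align}

This is the full crossover from elastic to inelastic cotunneling. For $\max(T,eV)\gg\Delta$ it becomes $I=G_L|A|^2V[(eV)^2+4\pi^2T^2]/6$. At $v=0$ and $\theta=\pi$, its two limits give $\pi^2e^{-2\bf C}\approx3.11$ and $2\pi^2e^{-2\bf C}/3\approx2.07$ for the coefficients $c_1$ and $c_2$ of Ref.~\cite{yk}, as found there. Away from the thresholds, backscattering enters (\ref{finiteT}) only through $|A|^2$. The relative modulation of the current by the gate is therefore independent of $T$, $V$ and $\theta$ at every order in $v$.

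\section{Conclusions}
\label{sec:conc}

We have extended the theory of cotunneling through a quantum Hall dot to all orders in the backscattering, and resolved it down to the scale of the level widths. (i) The resonances are given in closed form by (\ref{main}), with parameters fixed by the static capacitance. (ii) Plasmons turn into particle-hole states through the exceptional points (\ref{EP}). (iii) The heights of the conductance steps have universal ratios, and their shapes are given by (\ref{rho}).

The overall amplitude $A$ is not fixed by our arguments. Its first correction in $v$ is described by the ratio $\xi\approx1.59$ of Ref.~\cite{yk}, and we have no closed form for it at general $T_R$. It does not enter the resonances, the normalized line shapes or the admittance.

To observe the fine structure, the temperature and any intrinsic dispersion or damping of the plasmons must be small compared with $\gamma$. A weak curvature of the electron band does not spoil the solution, since it is proportional to $W$ and simply adds to $g$. The expansion parameter for the $n$th step of a nearly open dot is $2\pi n\Delta/U$, so a quantitative test calls for $\Delta/U$ well below $0.1$.

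\appendix

\section{Jack Polynomials and Exceptional Points}

We use the following published results. Regard the $p_k$ as power sums, let $m_\lambda$ be the monomial symmetric functions, and order the partitions of $n$ by dominance. Then $D(\alpha)m_\lambda$ equals $e_\lambda(\alpha)m_\lambda$ plus lower terms. There is a unique eigenvector $P_\lambda$ equal to $m_\lambda$ plus lower terms, with coefficients rational in $\alpha$ \cite{stanley,macdonald}. If $\nu<\lambda$, the slope $de_\nu/d\alpha$ is strictly less than $de_\lambda/d\alpha$.

For a box of $\lambda$, let ${\sf a}$ and ${\sf l}$ be the numbers of boxes to its right and below it. Then $J_\lambda=c_\lambda P_\lambda$, where
\be
c_\lambda=\prod_{\rm boxes}(\alpha{\sf a}+{\sf l}+1).
\ee
The coefficients of $J_\lambda$ in the monomial basis are polynomials in $\alpha$ \cite{ks}, and that of $m_{(1,\dots,1)}$ is $n!$ \cite{stanley}. The Cauchy identity is \cite{stanley}
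\begin{align}
\exp\sum_{k>0}\frac{p_kp_k'}{\alpha k}&=\sum_\lambda\frac{J_\lambda(p)J_\lambda(p')}{j_\lambda},\label{cauchy}\\
j_\lambda&=c_\lambda\prod_{\rm boxes}(\alpha{\sf a}+{\sf l}+\alpha).\label{norm}
\end{align}
The poles of $P_\lambda$ at negative rational $\alpha$ are well known \cite{fjmm}. We now use them to establish (\ref{EP}).

We first show that $D(\alpha_0)$ is diagonalizable in degree $n$ if and only if no $P_\lambda$ of that degree has a pole at $\alpha_0$. If there is no pole, the $P_\lambda$ form a triangular basis of eigenvectors.

Conversely, suppose that $D(\alpha_0)$ is diagonalizable, and fix $\lambda$. Let $\Pi(\alpha)$ be the spectral projector onto the group of eigenvalues which tend to $e_\lambda(\alpha_0)$. It is analytic near $\alpha_0$. The operator $[D(\alpha)-e_\lambda(\alpha_0)]\Pi(\alpha)$ vanishes at $\alpha_0$, so it equals $(\alpha-\alpha_0)M(\alpha)$ with $M$ analytic. On the range of $\Pi$, the eigenvalues of $M$ are the slopes $de_\nu/d\alpha$, which do not depend on $\alpha$. The projector $\Pi_\lambda(\alpha)$ onto those members of the group with the same slope as $\lambda$ is therefore analytic too. For generic $\alpha$, $m_\lambda$ equals $P_\lambda$ plus a combination of $P_\nu$ with $\nu<\lambda$, all of which have smaller slopes. Hence $P_\lambda=\Pi_\lambda m_\lambda$, and this has no pole.

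Next, $P_\lambda$ has a pole exactly when $c_\lambda=0$, because $J_\lambda$ is polynomial in $\alpha$ and one of its coefficients is $n!$. This requires $\alpha=-l/m$, where some box has ${\sf l}=l-1$ and ${\sf a}=m\ge1$. Such a box can exist only if $l+m\le n$.

It does exist in some diagram for every $n\ge l+m$. Start with the hook having $l$ rows and $m+1$ columns, whose corner is such a box. Filling in the surrounding rectangle gives every size from $l+m$ to $l(m+1)$. Attaching a column of height at least $l$ to the left of the hook gives every size from $2l+m$ upward. No size is missed, since $l(m+1)\ge2l+m-1$.

Finally, $\beta-1/\beta=-2i/\kappa$ implies $\kappa^2=-4\alpha/(\alpha-1)^2$. The values $\alpha=-l/m$ and $\alpha=-m/l$ are thus equivalent to (\ref{EP}). In the remaining case, $\kappa=0$, the operator ${\cal H}$ is diagonal in the plasmon basis.

\end{document}
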